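\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fq}{\mathfrak{q}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Generation by conjugates]{The number of conjugates needed to generate a finite classical group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite simple classical group whose natural module has dimension $n$. Let $1\ne x\in G$, and let $\nu$ be the codimension of the largest eigenspace of $x$. We prove that if $n$ exceeds an absolute constant and $\nu<n/2$, then the least number of conjugates of $x$ that generate $G$ is exactly $\lceil n/\nu\rceil$, or $\lceil (n+1)/\nu\rceil$ for symplectic groups in characteristic $2$. If $\nu\ge n/2$, then three conjugates suffice. There is no restriction on the field or on the order of $x$. We also give a criterion for two conjugates to suffice, and show that $\nu=n/2$ is the asymptotic threshold for $G$ to be generated by $x$ and an involution.
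\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about generation by conjugates rests on the following theorem of Guralnick and Saxl \cite[Theorem 4.2]{GS}, which sharpens a result of Hall, Liebeck and Seitz \cite{HLS}.

\begin{thm}\label{GS}
Let $G_0$ be a finite simple classical group with natural module of dimension $n\ge5$, and let $x\in\mathrm{Aut}(G_0)$ have prime order. Then $\langle G_0,x\rangle$ is generated by $n$ conjugates of $x$ under $G_0$, unless $G_0=\Sp(n,q)$ with $q$ even and $x$ is a transvection, in which case the least number is $n+1$.
\end{thm}

The results of \cite{GS} are a main tool for the solvable analogues of the Baer--Suzuki theorem \cite{FGG,GGKP,Guest1,Guest2}. There one asks how many conjugates of $x$ are needed to reach some nonsolvable subgroup. For instance, Guest \cite{Guest2} shows that in an almost simple group three conjugates of an involution are enough, with listed exceptions, and that an element of prime order at least $5$ generates a nonsolvable subgroup together with a suitable involution. In this paper we ask for the whole group instead of a nonsolvable subgroup, and we obtain the optimal form of Theorem \ref{GS} for linear elements in large dimension.

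Let $V$ be an $n$-dimensional space over a field $K$ of order $Q$ and characteristic $p$. It carries either no form (case L), or a nondegenerate unitary, symplectic or quadratic form (cases U, S, O). In case O we take $n$ even if $p=2$. Let $I$ be the isometry group and let $\Omega=\Omega(V)$ be its derived group. Let $\Delta$ be the similarity group in cases S and O, and let $\Delta=I$ otherwise. We refer to case S with $p=2$ as case S$_2$, and put
\[
n^*=n+1\ \text{ in case S}_2,\qquad n^*=n\ \text{ otherwise.}
\]
For $x\in\Delta$, let $\nu(x)$ be the codimension of the largest eigenspace of $x$ on $V\otimes\bar K$. If $x$ is not scalar, let $\alpha(x)$ be the least number of $\Omega$-conjugates of $x$ that generate a group containing $\Omega$. Since $\Omega$ is perfect, this is also the least number of $G_0$-conjugates of the image $\bar x$ that generate $\langle G_0,\bar x\rangle$, where $G_0=\Omega/Z(\Omega)$. We call $x$ \emph{quadratic} if its minimal polynomial has degree $2$.

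\begin{thm}\label{main}
There is an absolute constant $n_0$ such that the following hold whenever $n\ge n_0$ and $x\in\Delta$ is not scalar.
\begin{enumerate}
\item If $\nu(x)<n^*/2$, then $\alpha(x)=\lceil n^*/\nu(x)\rceil$.
\item If $\nu(x)\ge n^*/2$, then $\alpha(x)\le3$, with equality if $x$ is quadratic.
\end{enumerate}
\end{thm}

In case (2), two conjugates suffice unless $x$ is close to being quadratic.

\begin{thm}\label{two}
Let $\varepsilon>0$ and let $n$ be large in terms of $\varepsilon$. Suppose that $x\in\Delta$ satisfies $\nu(x)\ge n^*/2$, and that $f(x)$ has rank at least $\varepsilon n$ for every $f\in\bar K[X]$ of degree $2$. Then $\alpha(x)=2$.
\end{thm}

The first step towards both results allows the classes to be different.

\begin{thm}\label{random}
For each $\varepsilon>0$ there is $a>0$ such that the following holds for $n$ large in terms of $\varepsilon$. Let $r\in\{2,3\}$ and let $x_1,\dots,x_r\in\Delta$ satisfy $\sum\nu(x_i)\ge(1+\varepsilon)n$. Then independent random $\Omega$-conjugates of $x_1,\dots,x_r$ generate a group containing $\Omega$ with probability at least $1-Q^{-an}$.
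\end{thm}

The two results of Guest quoted above now have the following counterparts for generation.

\begin{cor}\label{inv}
Let $x\in\Delta$ be nonscalar.
\begin{enumerate}
\item If $n\ge n_0$ and $x^2$ is scalar, then $\alpha(x)=\max\{3,\lceil n^*/\nu(x)\rceil\}$.
\item If $\nu(x)\ge(\frac12+\varepsilon)n$ and $n$ is large in terms of $\varepsilon$, then there is an involution $y\in\Omega$ with $\langle x,y\rangle\ge\Omega$. If $\nu(x)<n/2$, there is no such $y$, even among the involutions modulo scalars.
\end{enumerate}
\end{cor}

Bounds on $\alpha(x)$ are often used to control eigenspaces in other representations. The next corollary is sharp for the natural module when $\nu(x)$ divides $n$ and $\nu(x)\le n/3$, outside case S$_2$.

\begin{cor}\label{eigen}
Let $n\ge n_0$, let $x\in\Delta$ be nonscalar, and take an irreducible projective representation of $\langle G_0,\bar x\rangle$ of degree $D>1$ over an algebraically closed field of any characteristic. Then every eigenspace of $\bar x$ has codimension at least $D/\max\{3,\lceil n^*/\nu(x)\rceil\}$.
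\end{cor}

For $x\in\Omega$, the diameter theorem of Liebeck and Shalev \cite{LS01} gives $\alpha(x)\le Cn/\nu(x)$ for some constant $C$. Exact criteria are known for topological generation of algebraic groups, by work of Gerhardt \cite{Ger} and of Burness, Gerhardt and Guralnick \cite{BGG}. The obstructions in Lemma \ref{lower} appear there, and those papers have consequences for finite groups of fixed rank over large fields. Over arbitrary finite fields, particular classes are treated by Malle, Saxl and Weigel \cite{MSW}, by Liebeck and Shalev \cite{LS96}, and by Glasby, Niemeyer and Praeger \cite{GNP}. Eberhard and Garzoni \cite{EG} study random generation of symmetric groups by prescribed classes.

For two or three conjugates we sum over maximal subgroups, as in \cite{LS96}. This cannot work on its own when $\sum\nu(x_i)=n$ and the field is small, since common fixed vectors are then likely; we remove them by a switching argument. For more conjugates we give a construction in which every generator contributes its full commutator space.

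We do not compute $n_0$, and we do not treat automorphisms that are not induced by $\Delta$. We also leave open whether $\alpha(x)$ is $2$ or $3$ for the nonquadratic elements in Theorem \ref{main}(2) that Theorem \ref{two} does not cover.

\section{Preliminaries}

Throughout, $n$ is large. The meaning of ``large'', the implied constants and the positive constants denoted by $a$ may depend on $\varepsilon$ and $\delta$ where these occur, but never on $Q$. Put $\kappa=1$ in case L and $\kappa=\frac12$ otherwise. Put $q=Q^{1/2}$ in case U and $q=Q$ otherwise. Let $Z$ be the group of scalars in $\Delta$, and write $k(G)$ for the number of conjugacy classes of $G$.

The \emph{Weyr numbers} of a linear map $y$ are
\[
w_{\mu,i}(y)=\dim\ker(y-\mu)^i-\dim\ker(y-\mu)^{i-1}\qquad(\mu\in\bar K,\ i\ge1).
\]
They decrease with $i$, add over direct sums, and have sum equal to the dimension. Let $d(y)$ be the largest of them, so that $d(x)=n-\nu(x)$ for $x\in\Delta$. The space of intertwining maps from $y$ to $z$ has dimension
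\[
h(y,z)=\sum_{\mu,i}w_{\mu,i}(y)\,w_{\mu,i}(z).
\]
Put $c(y)=h(y,y)$. If $z$ acts on a $k$-space then $h(y,z)\le k\,d(y)$. Also $h$ is subadditive over invariant filtrations in each variable, because $\mathrm{Hom}$ is left exact.

\begin{lem}\label{facts}
Let $\Omega Z\le G\le\Delta$, and let $M$ be a maximal subgroup of $G$ not containing $\Omega$.
\begin{enumerate}
\item[(a)] If $y\in\Delta$, then $C_I(y)$ and $C_\Delta(y)$ have order $Q^{\kappa c(y)+O(n)}$. In cases S and O, the centralizer of a similarity $y$ in the isometry group over $\bar K$ has dimension $c(y)/2+O(n)$.
\item[(b)] We have $k(I),k(\Delta)\le Q^{O(n)}$ and $|\Delta:\Omega|\le Q^{O(1)}$.
\item[(c)] $M$ belongs to one of Aschbacher's classes $\cC_1,\dots,\cC_8,\cS$. If it belongs to $\cC_6$, $\cC_7$ or $\cS$, then $|M|\le Q^{O(n\log n)}$.
\item[(d)] There are at most $Q^{O(n)}$ conjugacy classes of such subgroups $M$.
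\item[(e)] If $M\in\cS$, then either $M/Z$ is an alternating or symmetric group and $V$ is its fully deleted permutation module, or $\nu(y)\ge\sqrt n/2$ for all nonscalar $y\in M$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from the centralizer formulae in \cite{Wall,LSe}; it and (b), for which see \cite{FG}, hold in every dimension. For (c) see \cite{Asch,KL} and \cite{Lie}. Part (d) is a weak form of the bound in \cite{GLT}, and (e) is \cite[Theorem 7.1]{GS}.
\end{proof}

The next inequality is in the spirit of Kac's estimates for the Tits form of a quiver \cite{Kac}.

\begin{lem}\label{flag}
Suppose that $x$ preserves a flag in $V$, inducing $y_l$ on successive quotients of dimensions $\theta_ln$. Put $\theta=\max\theta_l$, $\sigma=\sum\theta_l^2$, $A=2(\theta-\sigma)$ and $B=1-2\theta+\sigma$. Then $A\ge0$, $B\ge(1-\theta)^2$, $A+B=1-\sigma$, and
\[
c(x)-\sum_lc(y_l)\le B\,c(x)+A\,n\,d(x).
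\]
\end{lem}
\begin{proof}
Since $h$ is an inner product of vectors of Weyr numbers, we have $c(y_l)\ge2\theta_lh(x,y_l)-\theta_l^2c(x)$. Also $\sum h(x,y_l)\ge c(x)$ and $h(x,y_l)\le\theta_ln\,d(x)$. Hence
\begin{align*}
\sum c(y_l)&\ge2\theta\sum h(x,y_l)-2\sum(\theta-\theta_l)h(x,y_l)-\sigma c(x)\\
&\ge(2\theta-\sigma)c(x)-2(\theta-\sigma)\,n\,d(x).
\end{align*}
The remaining statements follow from $\theta^2\le\sigma\le\theta$.
\end{proof}

\begin{lem}\label{scale}
Suppose that one Weyr number of $x\in\Delta$ exceeds all the others by at least $g\ge4$. After multiplying $x$ by an element of $Z$, we have $x\in I$ and $\dim C_V(x)=d(x)$. Moreover $x$ is then trivial on a nondegenerate subspace (in case L, on an $\langle x\rangle$-module summand) of dimension at least $g$, and $x^I=x^\Omega$.
\end{lem}
\begin{proof}
The largest Weyr number is $w_{\mu,1}(x)$ for some $\mu$. The Weyr numbers are invariant under the Galois group of $\bar K/K$. They are also invariant under $\mu\mapsto\mu^{-q}$ in case U, and under $\mu\mapsto\lambda/\mu$ in cases S and O, where $\lambda$ is the multiplier of $x$. So $\mu\in Z$ and $\mu^{-1}x\in I$, and we may take $\mu=1$. A complement to $C_V(x)\cap[V,x]$ in $C_V(x)$ has dimension $w_{1,1}(x)-w_{1,2}(x)\ge g$ and is a subspace of the required kind. Its isometry group centralizes $x$ and covers $I/\Omega$.
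\end{proof}

In case S$_2$ we have $\Delta=\Omega\times Z$. By a quadratic form on a subspace of $V$ we then mean one that polarizes to the given alternating form.

\begin{lem}\label{forms}
In case S$_2$, let $x\in\Omega$ and $W=[V,x]$. There is a quadratic form $\fq_x$ on $W$ such that $x$ preserves a quadratic form $\fq$ on $V$ if and only if $\fq|_W=\fq_x$. In particular, $x$ preserves exactly $Q^{n-\dim W}$ of the $Q^n$ quadratic forms on $V$.
\end{lem}
\begin{proof}
The rule $\fq_x(xv-v)=(xv,v)$ is well defined, since $(xv,v)$ does not change when a fixed vector of $x$ is added to $v$. It has the correct polarization. Now use $\fq(xv)=\fq(v)+\fq(xv-v)+(xv,v)$.
\end{proof}

\begin{lem}\label{lower}
If $x\in\Delta$ is not scalar, then $\alpha(x)\ge\max\{2,n^*/\nu(x)\}$. If $x$ is quadratic, then $\alpha(x)\ge3$.
\end{lem}
\begin{proof}
Clearly $\alpha(x)\ge2$. If $y^2=\lambda y+\mu$ and $z^2=\lambda'z+\mu'$, then $yz+zy-\lambda'y-\lambda z$ commutes with $y$ and $z$. So on an irreducible module over $\bar K$, the algebra they generate is spanned by $1,y,z,yz$. This proves the second statement.

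If $r\nu(x)<n$, then any $r$ conjugates of $x$ have a common eigenvector over $\bar K$. Finally, suppose that $r\nu(x)=n$ in case S$_2$, with $x\in\Omega$ and $r\ge2$. If the largest eigenspace of $x$ does not belong to the eigenvalue $1$, then $x$ is quadratic and $r=2$. Otherwise, $r$ conjugates $x_i$ either have a common fixed vector or satisfy $V=\bigoplus[V,x_i]$. In the latter case they preserve a quadratic form, by Lemma \ref{forms}.
\end{proof}

\section{Proof of Theorem \ref{random}}

Let $r\in\{2,3\}$, let $x_1,\dots,x_r\in\Delta$, and let $H$ be generated by independent random $\Omega$-conjugates of these elements. Put $\nu_i=\nu(x_i)$ and $\gamma_i=1-c(x_i)/n^2$. Then $\gamma_i\ge\nu_i/n$ and $|x_i^\Omega|=Q^{\kappa\gamma_in^2+O(n)}$. The first two lemmas need only the hypothesis
\begin{equation}\label{hyp}
\sum\nu_i\ge n\qquad\text{and}\qquad\sum\gamma_i\ge1+\varepsilon.
\end{equation}
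Since $|\Delta:\Omega|\le Q^{O(1)}$, the probability that $H$ fixes a point of a transitive $\Delta$-set $\cO$ is at most
\begin{equation}\label{union}
Q^{O(1)}\,|\cO|\prod_{i=1}^r\frac{\fix(x_i,\cO)}{|\cO|}.
\end{equation}

\begin{lem}\label{irred}
Assume \eqref{hyp}. The probability that $H$ is irreducible, does not contain $\Omega$, and (in case S$_2$) preserves no quadratic form up to scalars is at most $Q^{-an^2}$.
\end{lem}
\begin{proof}
Such a group $H$ lies in an irreducible maximal subgroup $M$ of $G=\langle x_1,\dots,x_r\rangle\Omega Z$ that does not contain $\Omega$. By Lemma \ref{facts}(d) it suffices to treat one conjugacy class of subgroups $M$. If $|M|\le Q^{\kappa\varepsilon n^2/4}$, then the probability that $H$ lies in a conjugate of $M$ is at most
\[
|G:M|\prod\frac{|M|}{|x_i^\Omega|}\le Q^{-\kappa\varepsilon n^2/2+O(n)}.
\]

Otherwise, Lemma \ref{facts}(c) and the descriptions in \cite[Chapter 4]{KL} leave the following possibilities, with $t=O(1)$:
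\begin{itemize}
\item $M\in\cC_2$, with $t$ summands;
\item $M\in\cC_3\cup\cC_5$, for a field extension of degree $t$;
\item $M\in\cC_4$, with smaller tensor factor of dimension $t$;
\item $M\in\cC_8$, in case L.
\end{itemize}
Replace $M$ by the full stabilizer in $\Delta$ of the structure concerned. It has a normal subgroup of index $Q^{O(1)}$ that is a central product of boundedly many classical groups, so $k(M)\le Q^{O(n)}$. We claim that there is $\beta\le\frac12$ such that
\begin{equation}\label{beta}
|M|=Q^{\beta\kappa n^2+O(n)},\qquad|C_M(y)|\ge Q^{\beta\kappa c(y)-O(n)}\quad\text{for all }y\in M.
\end{equation}
Granting this, $|x_i^\Delta\cap M|\le Q^{\beta\kappa\gamma_in^2+O(n)}$. So \eqref{union} for $\cO=\Delta/M$ is at most $Q^{-(1-\beta)\kappa\varepsilon n^2+O(n)}$, as required. It remains to prove \eqref{beta}.

(i) If $M\in\cC_5\cup\cC_8$, then up to scalars $M$ is an $n$-dimensional classical group over a subfield of $K$, and \eqref{beta} is Lemma \ref{facts}(a) for that group.

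(ii) If $M\in\cC_4$, take $\beta=t^{-2}$ and write $y=y_1\otimes y_2$ with $y_1$ of degree $t$. Over $\bar K$, the map $y$ has an invariant filtration whose $t$ quotients are scalar multiples of $y_2$. So $c(y)\le t^2c(y_2)$ by subadditivity and the Cauchy--Schwarz inequality. Now apply Lemma \ref{facts}(a) to $y_2$.

(iii) If $M\in\cC_2\cup\cC_3$, take $\beta=1/t$. Here $M$ permutes the summands of a decomposition of $V\otimes\bar K$ into $t$ subspaces of equal dimension. Let $\bar M$ be the stabilizer of this decomposition in $\GL_n(\bar K)$ in cases L and U, and in the isometry group over $\bar K$ in cases S and O. A connected linear algebraic group over $\mathbb F_q$ of dimension $D$ and rank at most $n$ has $q^{D+O(n)}$ rational points. So it suffices to show that $\dim C_{\bar M}(y)\ge c(y)/t$ in cases L and U, and that $\dim C_{\bar M}(y)\ge c(y)/2t-O(n)$ in cases S and O.

Let $y$ have cycles of lengths $l_j$ on the summands, and let $z_j$ be the restriction of $y^{l_j}$ to a summand in the $j$th cycle. By Frobenius reciprocity, the value of $c$ on the sum of that cycle is $l_jc(z_j)$. Hence
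\[
c(y)\le\Bigl(\sum_j\sqrt{l_jc(z_j)}\Bigr)^2\le t\sum_jc(z_j).
\]
In cases L and U we have $\dim C_{\bar M}(y)=\sum c(z_j)$. In cases S and O with nondegenerate summands, $\dim C_{\bar M}(y)=\frac12\sum c(z_j)+O(n)$. The claim follows in these cases.

The remaining possibility is that $t=2$ and the summands $V_1,V_2$ are totally singular, so that $\bar M^\circ\cong\GL(V_1)$. If $y$ fixes both summands, then $\dim C_{\bar M}(y)=c(z_1)=c(z_2)\ge c(y)/4$. Suppose that $y$ interchanges them, and put $z=z_1$. The centralizer of $y$ in $\GL(V_1)$ is the isometry group of the bilinear form $b(v,v')=(v,yv')$ on $V_1$, whose asymmetry is a scalar multiple of $z$. Taking adjoints with respect to $b$ is an involution $*$ on the commuting algebra $E$ of $z$. The nonempty fibres of the map $u\mapsto u^*u$ on $E^\times$ are cosets of the isometry group. So that group has dimension at least $\dim E-\dim E^+$, where $E^+$ is the fixed space of $*$.

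By \cite{Riehm}, $V_1$ is a $b$-orthogonal sum of $z$-invariant subspaces $U_i$, on each of which $z$ has at most two Jordan blocks. Since $*$ interchanges $\mathrm{Hom}_z(U_i,U_j)$ and $\mathrm{Hom}_z(U_j,U_i)$, we get $\dim E^+\le c(z)/2+n$. Thus $\dim C_{\bar M}(y)\ge c(z)/2-n=c(y)/4-n$.
\end{proof}

If $H$ is reducible, then it has a minimal invariant subspace $U$ of dimension $k\le n/2$ in $V$ or, in case L, in $V$ or $V^*$. Dualizing does not change $\nu_i$ or $\gamma_i$, so we only write out the estimates for $V$. When there is a form, $U$ is totally singular, nondegenerate, or a nonsingular $1$-space. For each $k$ these subspaces form $O(1)$ orbits under $\Delta$.

\begin{lem}\label{large}
Assume \eqref{hyp} and let $0<\delta<\frac12$. The probability that $H$ has a minimal invariant subspace of dimension $k$ with $\delta n\le k\le n/2$ is at most $Q^{-an^2}$.
\end{lem}
\begin{proof}
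Let $\cO$ be one of the relevant orbits, and let $M$ be the stabilizer of $U\in\cO$. If $U$ is totally singular and we are not in case L, consider the flag $0<U\le U^\perp<V$. Otherwise consider $0<U<V$. Define $A$ and $B$ for this flag as in Lemma \ref{flag}, so that $B\ge\delta^2$. Put $e=\frac12$ if $M$ is parabolic and $e=1$ if $U$ is nondegenerate. Then $|\cO|=Q^{e\kappa(A+B)n^2+O(n)}$. We claim that for $x\in\Delta$,
\begin{equation}\label{fix}
\fix(x,\cO)\le Q^{e\kappa(Bc(x)+And(x))+O(n\log n)}.
\end{equation}

If $U$ is nondegenerate, then $\fix(x,\cO)=\sum|C_\Delta(x)|/|C_M(y)|$, where $y$ runs over representatives of the $M$-classes in $x^\Delta\cap M$. So \eqref{fix} follows from Lemmas \ref{facts} and \ref{flag}.

Now let $M$ be parabolic with Levi quotient $L$. We use Harish-Chandra induction $R$ from $L$ to $\Delta$; compare \cite{BLST}. If $\psi$ is an irreducible character of $L$, then $R\psi$ is a subcharacter of the Harish-Chandra induction of a cuspidal character. Hence $\langle R\psi,R\psi\rangle$ is at most the order of the Weyl group \cite[Chapter 9]{Carter}. In even-dimensional orthogonal groups, apply this after restricting to the connected subgroup of index $2$, which costs a factor of at most $4$. In all cases
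\[
|R\psi(x)|\le Q^{O(n\log n)}|C_\Delta(x)|^{1/2}.
\]
The indicator function of the class of $y\in L$ is $|C_L(y)|^{-1}\sum_\psi\overline{\psi(y)}\,\psi$, and $|\psi(y)|\le|C_L(y)|^{1/2}$. So the number of fixed points of $x$ at which it induces a conjugate of $y$ is at most
\[
Q^{O(n\log n)}\,k(L)\,\bigl(|C_\Delta(x)|/|C_L(y)|\bigr)^{1/2}.
\]
If $y$ induces $y_l$ on the quotients of the flag, then $|C_L(y)|=Q^{\kappa\sum c(y_l)+O(n)}$. Summing over the $Q^{O(n)}$ classes of $L$ and using Lemma \ref{flag} gives \eqref{fix}.

By \eqref{fix} and \eqref{hyp}, the logarithm to base $Q$ of \eqref{union} is at most
\[
e\kappa\Bigl((A+B)n^2-Bn^2\sum\gamma_i-An\sum\nu_i\Bigr)+O(n\log n)\le-e\kappa\delta^2\varepsilon n^2+O(n\log n).
\]
There are $O(n)$ orbits to consider, so the lemma follows.
\end{proof}

\begin{lem}\label{small}
For each $\varepsilon>0$ there is $\delta>0$ with the following properties.
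\begin{enumerate}
\item[(a)] If $\sum\nu_i\ge(1+\varepsilon)n$, then the probability that $H$ has a minimal invariant subspace of dimension at most $\delta n$ is at most $Q^{-an}$.
\item[(b)] Suppose that $\sum\nu_i\ge n$ and that, for each $i$, the number $w_{1,1}(x_i)$ exceeds all other Weyr numbers of $x_i$ by at least $\varepsilon n$. Then the probability that $H$ acts nontrivially on some minimal invariant subspace of dimension at most $\delta n$ is at most $Q^{-an}$.
\end{enumerate}
\end{lem}
\begin{proof}
Each relevant orbit $\cO$ of $k$-spaces has size $Q^{kn+O(k^2)}$. Fix $z_1,\dots,z_r\in\GL_k(K)$. An $x_i$-invariant $k$-space on which $x_i$ is similar to $z_i$ is the image of an intertwining map, so there are at most $Q^{h(z_i,x_i)}$ of them. As in \eqref{union}, the probability that $H$ fixes a member of $\cO$, with its generators acting as conjugates of $z_1,\dots,z_r$, is at most
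\begin{equation}\label{zs}
Q^{\sum h(z_i,x_i)-(r-1)kn+O(k^2)}.
\end{equation}
In (a), the bound $h(z_i,x_i)\le k(n-\nu_i)$ shows that the exponent is at most $-\varepsilon kn+O(k^2)$.

In (b), let $j_i$ be the rank of $z_i-1$. Then $h(z_i,x_i)\le k(n-\nu_i)-\varepsilon nj_i$. A minimal invariant subspace $U$ with nontrivial action equals $[U,H]$, so we need only consider tuples with $\sum j_i\ge k$. Again the exponent in \eqref{zs} is at most $-\varepsilon kn+O(k^2)$.

There are at most $Q^{3k^2}$ tuples $(z_i)$. If $\delta$ is small enough, each $k\le\delta n$ therefore contributes at most $Q^{-\varepsilon kn/2}$, and we sum over $k$.
\end{proof}

Now suppose that $\sum\nu_i\ge(1+\varepsilon)n$, so that \eqref{hyp} holds. By Lemmas \ref{irred}, \ref{large} and \ref{small}(a), it only remains to consider invariant quadratic forms in case S$_2$, where we may assume that $x_i\in\Omega$. The group $\Omega$ has two orbits on quadratic forms, each of size at least $Q^n/4$. By Lemma \ref{forms}, the probability that $H$ preserves one is at most $Q^n\prod4Q^{-\nu_i}\le Q^{-\varepsilon n+6}$. This completes the proof of Theorem \ref{random}.

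\section{Proof of Theorem \ref{two}}

In the two lemmas of this section, $r\in\{2,3\}$ and $x\in I$. We assume that $w_{1,1}(x)$ exceeds all other Weyr numbers of $x$ by at least $\varepsilon n$, and that $\nu=\nu(x)$ satisfies
\[
n^*\le r\nu\le6n/5.
\]
By Lemma \ref{scale} we have $x^\Omega=x^I$. Let $x_1,\dots,x_r$ be independent random elements of this class and put $H=\langle x_1,\dots,x_r\rangle$.

\begin{lem}\label{switch}
With probability at least $Q^{-O(1)}$, the group $H$ fixes no nonzero vector of $V$ or $V^*$ and, in case S$_2$, preserves no quadratic form.
\end{lem}
\begin{proof}
In case S$_2$, let $\tilde V$ be the orthogonal module of dimension $n+1$, whose quotient by its radical is $V$. Invariant quadratic forms on $V$ correspond to invariant complements to the radical. In the other cases let $\tilde V=V$. Put $W_i=[\tilde V,x_i]$. This has dimension $\nu$ and meets the radical trivially; in case S$_2$ this is because $x_i$ preserves a quadratic form. Let $s$ be the codimension of $\sum W_i$ in $\tilde V$. In case L, let $s'$ be the codimension in $V^*$ of the sum of the spaces $W_i'=[V^*,x_i]$, and otherwise put $s'=0$. It suffices to show that $s+s'=0$ with probability at least $Q^{-O(1)}$.

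Every $I$-orbit of nonzero vectors has size at least $Q^{n-2}$. So the expected number of nonzero vectors of $V$ fixed by $H$ is at most $Q^{n}(Q^{2-\nu})^r\le Q^6$, and likewise for $V^*$. By Markov's inequality, $s+s'\le16$ with probability at least $\frac12$.

Now choose an index $i$ and an element $\tau\in I$ at random, where $\tau$ is a reflection of $\tilde V$ in cases O and S$_2$, and a transvection otherwise. Replace $x_i$ by $\tau x_i\tau^{-1}$. This move preserves the distribution of the tuple. We claim that if $1\le s+s'\le16$, then it lowers $s+s'$ with probability at least $1/(30Q)$. It will follow that
\[
\Pr(s+s'\le j)\le(1+30Q)\Pr(s+s'\le j-1)\qquad(1\le j\le16),
\]
which proves the lemma.

By duality we may suppose that $s>0$. Since $r\nu\ge\dim\tilde V$, the sum of the $W_l$ is not direct. So there is an index $i$ with a nonzero vector $w\in W_i\cap\sum_{l\ne i}W_l$, and the move picks this index with probability at least $\frac13$. Write $\tau u=u+\varphi(u)v$. Suppose that
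\begin{equation}\label{good}
v\notin\sum W_l\qquad\text{and}\qquad\varphi(w)\ne0.
\end{equation}
Then the new sum contains $w$ and $\tau w$, hence $v$, and hence $W_i$. So $s$ drops by one.

If there is a form, then $\varphi$ is a nonzero multiple of $(\,\cdot\,,v)$, and \eqref{good} holds as soon as $v$ avoids two given hyperplanes. The vectors that define such maps $\tau$ are asymptotically equidistributed over subspaces of codimension at most $2$. So \eqref{good} has probability at least $(1-Q^{-1})^2-o(1)\ge\frac15$.

In case L we must also prevent $s'$ from rising. Put $E=\sum_{l\ne i}W_l'$, and choose $C\le W_i'$ with $E+W_i'=E\oplus C$. Then $n/5-16\le\dim C\le3n/5$. Let $P$ be an idempotent on $V$ whose transpose $P^*$ has image $C$ and kills $E$. For $\psi\in C$ we have $P^*\tau\psi=\psi-\psi(v)P^*\varphi$. If $\varphi(Pv)=0$, this is a bijection of $C$, so $\tau C\cap E=0$ and $s'$ does not rise.

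If $w\in\langle v,Pv\rangle$, then $Pv\in\langle Pw\rangle$ or $(1-P)v\in\langle(1-P)w\rangle$, and this has probability $o(1)$. So with probability at least $\frac15$ we have $v\notin\sum W_l$ and $w\notin\langle v,Pv\rangle$. Given such a vector $v$, a proportion at least $1/(2Q)$ of the functionals $\varphi$ that kill $v$ also kill $Pv$ but not $w$. This proves the claim.
\end{proof}

\begin{lem}\label{gap}
Under the assumptions of this section, $\alpha(x)\le r$.
\end{lem}
\begin{proof}
With $d=n-\nu$ we have $c(x)\le d^2+(d-\varepsilon n)\nu=dn-\varepsilon n\nu$. Hence $r(1-c(x)/n^2)\ge(1+\varepsilon)r\nu/n$, and \eqref{hyp} holds. By Lemmas \ref{irred}, \ref{large} and \ref{small}(b), the probability that the event in Lemma \ref{switch} occurs but $H$ does not contain $\Omega$ is at most $Q^{-an}$. For large $n$ this is smaller than the probability of that event.
\end{proof}

Now let $x$ be as in Theorem \ref{two}. We may assume that $\varepsilon\le\frac25$. Let $d_1\ge d_2$ be the two largest Weyr numbers of $x$. Their sum is $\dim\ker f(x)$ for some $f$ of degree $2$, so $d_1+d_2\le(1-\varepsilon)n$. If $d_1\le(\frac12-\frac\varepsilon4)n$, then Theorem \ref{random} applies to two copies of $x$. Otherwise $d_1-d_2\ge\varepsilon n/2$ and $n^*\le2\nu(x)\le6n/5$, so Lemmas \ref{scale} and \ref{gap} apply. This completes the proof of Theorem \ref{two}.

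\section{Proof of Theorem \ref{main}}

By Lemma \ref{lower}, it suffices to show that $\alpha(x)\le\max\{3,\lceil n^*/\nu\rceil\}$, where $\nu=\nu(x)$.

\begin{lem}\label{three}
There is an absolute constant $n_1\ge16$ such that $\alpha(x)\le3$ whenever $n\ge n_1$ and $\nu\ge n^*/3$.
\end{lem}
\begin{proof}
If $\nu\ge2n/5$, apply Theorem \ref{random} to three copies of $x$. Otherwise the largest Weyr number of $x$ exceeds the others by at least $n-2\nu\ge n/5$, and Lemmas \ref{scale} and \ref{gap} apply.
\end{proof}

From now on $\nu<n^*/3$, and $r=\lceil n^*/\nu\rceil\ge4$. By Lemma \ref{scale} we may assume that $x\in I$, that $W=[V,x]$ has dimension $\nu$, and that $x^I=x^\Omega$. We will start from generators for a smaller classical group and deform them so that none of their commutator spaces is wasted.

\begin{lem}\label{base}
There is a decomposition $V=V_0\oplus V_1$, orthogonal if there is a form, with $W\le V_0$ and $V_1\le C_V(x)$, and there is an integer $r_0<r$, with the following properties. Put $m=\dim V_0$, $m^*=m+n^*-n$, $e=r_0\nu-m^*$ and $\rho=\max\{0,e-(r\nu-n^*)\}$.
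\begin{enumerate}
\item[(a)] $m\ge\max\{16,2\nu+2\}$ and $0\le\rho\le e$.
\item[(b)] Some $\Omega(V_0)$-conjugates $t_1,\dots,t_{r_0}$ of $x|_{V_0}$ generate a group containing $\Omega(V_0)$.
\item[(c)] Either $\rho=0$ or $\dim V_1\ge2\rho+2$.
\item[(d)] $(r-r_0)\nu\ge\dim V_1-\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{scale}, such a decomposition exists for every even $m$ with $2\nu\le m\le n$.

If $\nu\ge n_1$, let $m$ be the even member of $\{3\nu-2,3\nu-1\}$ and let $r_0=3$. Then $0\le e\le2$, and (b) follows from Lemma \ref{three}. If $\rho>0$, then $n^*>r\nu-e$, so $\dim V_1=n^*-m^*>(r-3)\nu\ge16$.

If $\nu<n_1$, let $m=2n_1+2$ and $r_0=m+1$. Then (b) follows from Theorem \ref{GS}, applied to a power of $x|_{V_0}$ of prime order modulo scalars. Here $m$, $r_0$ and $e$ are bounded, so (c) and $r_0<r$ hold for large $n$.

In both cases $(r-r_0)\nu=(r\nu-n^*)+\dim V_1-e$, which gives (d).
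\end{proof}

Let $R\le V_1$ be a totally singular subspace of dimension $\rho$, and put $X=V_0\oplus R$.

\begin{lem}\label{build}
There are conjugates $x_1,\dots,x_r$ of $x$ such that the following hold, where $W_i=[V,x_i]$ and $F_i=C_V(x_i)$.
\begin{enumerate}
\item[(a)] For $i\le r_0$, the element $x_i$ centralizes $R$ and induces $t_i$ on $X/R$. Also $\sum_{i\le r_0}W_i=X$ and $\bigcap_{i\le r_0}F_i\le V_1$.
\item[(b)] $W_i\cap V_1=0$ and $F_i+V_0=V$ for all $i$.
\item[(c)] $\sum_iW_i=V$ and $\bigcap_iF_i=0$.
\item[(d)] In case S$_2$, the elements $x_i$ preserve no common quadratic form.
\end{enumerate}
\end{lem}
\begin{proof}
First suppose that there is a form. Then $F_i=W_i^\perp$, so the statements about $F_i$ follow from those about $W_i$. Put $T_i=[V_0,t_i]$. The summation map $\bigoplus T_i\to V_0$ is onto, and its kernel $N$ has dimension $e+m^*-m$. Choose a linear map $\varphi=(\varphi_i)\colon\bigoplus T_i\to R$ with $\varphi(N)=R$, and extend each $\varphi_i$ linearly to $V_0$. The map $v+u\mapsto v+\varphi_i(v)+u$, for $v\in V_0$ and $u\in R$, is an isometry of $X$. By Witt's lemma it extends to some $g_i\in I$. For $i\le r_0$ put $x_i=g_i(t_i\oplus1)g_i^{-1}$. Then $W_i=\{w+\varphi_i(w):w\in T_i\}$, and these spaces span $X$. This gives (a), and (b) for $i\le r_0$.

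In case S$_2$ we choose $\varphi$ more carefully. The function
\[
(w_i)\mapsto\sum_i\fq_{t_i}(w_i)+\sum_{i<l}(w_i,w_l)
\]
is a quadratic form on $\bigoplus T_i$ whose polarization is pulled back from $V_0$. It does not vanish on $N$, since otherwise it would descend to a form on $V_0$ preserved by every $t_i$. Choose $(w_i)\in N$ at which it is nonzero. As $\dim N>\rho$, we may assume that $\varphi$ kills $(w_i)$. Then $\sum g_iw_i=0$, while by Lemma \ref{forms} a form preserved by $x_1,\dots,x_{r_0}$ would be nonzero on this sum. This gives (d).

By Lemma \ref{base}(d) there are linear maps $\varphi_i\colon W\to V_1$, for $r_0<i\le r$, whose images together with $R$ span $V_1$. Since $V_0$ has Witt index at least $\nu$, every $\nu$-dimensional space with a possibly degenerate form of the given type embeds in $V_0$. So there is an injective map $\psi_i\colon W\to V_0$ for which $\psi_i+\varphi_i\colon W\to V$ is an isometric embedding. By Witt's lemma its image is $W_i$ for some conjugate $x_i$ of $x$. Now (b) and (c) hold.

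In case L, the conjugates of $x$ are the maps $1+\iota\pi$, where $\iota\colon W\to V$ is injective, $\pi\colon V\to W$ is surjective and $\pi\iota=(x-1)|_W$. Write $\iota_i=\psi_i+\varphi_i$ and $\pi_i=\psi_i'+\varphi_i'$ according to $V=V_0\oplus V_1$. Let $R'\le V_1^*$ be a $\rho$-dimensional subspace that annihilates $R$. For $i\le r_0$, choose $\psi_i,\psi_i'$ with $t_i=1+\psi_i\psi_i'$ and $\psi_i'\psi_i=(x-1)|_W$. Choose $\varphi_i\colon W\to R$ as above, and choose the transposes of the $\varphi_i'$ by the same rule applied to $V^*$ and $R'$. Then $\varphi_i'\varphi_i=0$, so $x_i=1+\iota_i\pi_i$ is conjugate to $x$, and (a) holds.

For $i>r_0$, choose the $\varphi_i$ so that their images span $V_1$ modulo $R$, and the $\varphi_i'$ so that the images of their transposes span $V_1^*$ modulo $R'$. Since $m\ge2\nu$, there are an injective $\psi_i$ and a surjective $\psi_i'$ with $\psi_i'\psi_i=(x-1)|_W-\varphi_i'\varphi_i$. Then (b) and (c) hold.
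\end{proof}

Put $H=\langle x_1,\dots,x_r\rangle$.

\begin{lem}\label{irr2}
The group $H$ is irreducible on $V$.
\end{lem}
\begin{proof}
Let $U\ne0$ be invariant. By Lemma \ref{build}(c), $U$ contains a nonzero vector of some $W_i$. This vector is not in $V_1$, so it is moved by some $x_l$ with $l\le r_0$. Hence $U$ contains a nonzero vector of $W_l$, which lies in $X\setminus R$. Since $\Omega(V_0)$ is irreducible, $(U\cap X)+R=X$. For each $l\le r_0$ we get $U\ge(x_l-1)X=W_l$, so $U\ge X$. Finally $U\ge(x_i-1)V_0=W_i$ for all $i$, and so $U=V$.
\end{proof}

\begin{lem}
The group $H$ contains $\Omega$.
\end{lem}
\begin{proof}
Let $H_1$ be the last term of the derived series of $\langle x_1,\dots,x_{r_0}\rangle$. It induces $\Omega(V_0)$ on $X/R\cong V_0$, and this is its only nontrivial composition factor on $V$. The kernel of $H_1\to\Omega(V_0)$ is a $p$-group.

Let $\ell$ be a primitive prime divisor of $q^7-1$, or of $q^{14}-1$ in case U. Then $\ell\equiv1\pmod{14}$, so $\ell\ge29$. As $m\ge16$, the group $\Omega(V_0)$ has an element of order $\ell$ with $7$ or $14$ nontrivial eigenvalues, all simple. Lift it to an element $y\in H_1$ of order $\ell$. Then $y$ is semisimple, $\nu(y)\le14$, and $y$ has a simple eigenvalue and at most $15$ distinct eigenvalues on $V$.

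Suppose that $H$ does not contain $\Omega$, and let $M\ge HZ$ be a maximal subgroup of $H\Omega Z$. Then $M$ does not contain $\Omega$, and $M\notin\cC_1$ by Lemma \ref{irr2}. We consider the other classes in turn.

(i) Suppose that $M\in\cC_2$. An $\ell$-cycle on the summands would give $y$ at least $\ell$ eigenvalues, so $y$ fixes every summand. The same is true of its normal closure in $H_1$, which still induces $\Omega(V_0)$. So the summands have dimension at least $m>\nu$. Each $x_i$ then has a nonzero fixed vector in every summand, and so fixes every summand. This contradicts Lemma \ref{irr2}.

(ii) Suppose that $M\in\cC_3$. The perfect group $H_1$ is linear over a proper extension field of $K$. Since $V_0$ occurs just once as a composition factor, that field acts on $V_0$ and commutes with $\Omega(V_0)$. But $V_0$ is absolutely irreducible.

(iii) Suppose that $M\in\cC_4\cup\cC_7$. An $\ell$-cycle on the tensor factors would again give $y$ at least $\ell$ eigenvalues. So $y=y_1\otimes y_2$ with both factors of degree at least $2$. Neither factor is scalar, as $y$ has a simple eigenvalue. Hence $\nu(y)\ge\sqrt n$, which is false for large $n$.

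(iv) Suppose that $M\in\cC_5$. Then the traces of $H_1$ on $V$, and hence those of $\Omega(V_0)$ on $V_0$, lie in a proper subfield of $K$. This is false.

(v) Suppose that $M\in\cC_6$, with normal symplectic-type subgroup $E$. Nonscalar elements of $EZ$ have $\nu\ge n/2$. Either $y\in EZ$, or some commutator $[y,u]$ with $u\in E$ is a nonscalar element of $EZ$. So $\nu(y)\ge n/4$, which is false.

(vi) Suppose that $M\in\cC_8$. In case S$_2$ this contradicts Lemma \ref{build}(d). In case L, the $H_1$-module $V$ is isomorphic to its dual, possibly twisted by a field automorphism. The same then holds for the natural module of $\mathrm{SL}(V_0)$, which is false.

(vii) Suppose that $M\in\cS$. By Lemma \ref{facts}(e), $V$ is a fully deleted permutation module and $y$ is a scalar multiple of a permutation of order $\ell$. Then $y$ has at least $\ell-1>15$ eigenvalues, a contradiction.
\end{proof}

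This completes the proof of Theorem \ref{main}. We now deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{inv}]
Part (1) holds because $x$ is quadratic. For (2), the group $\Omega$ contains an involution $y$ with $\nu(y)\ge n/2-O(1)$. When there is a form, one can be found in the special linear group of a maximal totally singular subspace. Theorem \ref{random} applied to $x$ and $y$ gives the first assertion. An element whose square is scalar has $\nu\le n/2$, so it shares an eigenvector over $\bar K$ with any $x$ such that $\nu(x)<n/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eigen}]
If an eigenspace of $\bar x$ had codimension less than $D/\alpha(x)$, then any $\alpha(x)$ conjugates of $\bar x$ would have a common eigenvector. This contradicts irreducibility, so the result follows from Theorem \ref{main}.
\end{proof}

\end{document}
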